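\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F_p}
\newcommand{\G}{\mathcal G}

\title{\textbf{Vertex-Transitive Graphs with Finite\\ Quantum Automorphism Group}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\hrule

\begin{abstract}
Let $p$ be an odd prime and let $V$ be a symplectic space of dimension
$2n \geq 4$ over $\F$. We attach to $V$ a connected vertex-transitive graph
and compute its quantum automorphism group. It is an extension of $GSp(V)$ by
the dual of the Heisenberg group of $V$, and so it is finite and non-classical.
To our knowledge these are the first vertex-transitive graphs known to have
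such a quantum automorphism group. Arc-transitive examples are obtained for
both of the usual definitions of the quantum automorphism group.
\end{abstract}

\noindent
{\small Keywords: Quantum permutation group, Vertex-transitive graph,
Finite quantum group, Heisenberg group.}

\bigskip

\hrule

\section{Introduction}

This paper answers the following question. Let $\G$ be a finite
vertex-transitive graph having quantum symmetry, that is, whose quantum
automorphism group is larger than its automorphism group. Must this quantum
group be infinite? We show that it need not be.

The quantum automorphism group of a graph is a quantum subgroup of the quantum
permutation group of S.~Wang \cite{[Wa]}. It comes in two versions. The first
is due to J.~Bichon \cite{[Bi]}. The second, which is larger and which we
denote by $A_{aut}(\G)$, is due to T.~Banica \cite{[Ba]}. Vertex-transitive
graphs have been the main object of the classification work in the subject,
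see e.g.\ \cite{[Ba],[BB],[Sc2]}. The usual sources of quantum symmetry produce
infinite quantum groups. This is the case for the free wreath products which
describe disjoint unions \cite{[Bi2]}, and more generally whenever the graph
has two non-trivial automorphisms with disjoint supports \cite{[Sc1]}.

The first graph with a finite non-classical quantum automorphism group was
found by D.~Roberson and S.~Schmidt \cite{[RS]}, and further examples are given
in \cite{[DRS]}. These graphs encode a linear system over $\mathbb F_2$, in the
manner of \cite{[At]}. They are coloured, or have auxiliary paths attached, so
that no equation or variable can be moved. The quantum automorphism group is
then the dual of a solution group in the sense of \cite{[CLS]}. The method
cannot give a transitive example as it stands, since the dual of a non-abelian
group never acts faithfully and transitively on a finite set (Remark 4.3).
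As far as we know, the vertex-transitive case has remained open.

Our graphs also encode a linear system, but nothing is done to hold the
equations in place. Let $p$ be an odd prime and let $V$ be a symplectic space
of dimension $2n\geq 4$ over $\F$. The vertices of $\G(V)$ are the pairs
$(L,\chi)$, where $L$ is a totally isotropic plane and $\chi$ is a linear form
on $L$. Two vertices are adjacent when their planes meet in a one-dimensional
subspace on which their forms agree. We prove that
$$A_{aut}(\G(V)) \cong C(GSp(V)) \otimes \mathbb C[H],$$
where $H$ is the Heisenberg group of order $p^{2n+1}$ and the right-hand side
carries a smash coproduct. The smallest of these graphs has $360$ vertices and
is arc-transitive. For $n \geq 3$, a spanning subgraph $\G'(V)$ is
arc-transitive and has this same quantum automorphism group in both senses.
The main point is to show that the equations can only be permuted classically.
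For this the commutators between the entries of a quantum automorphism are
collected into a symmetric bilinear form, and the geometry forces this form to
have rank at most one.

\medskip

The paper has three further sections. In Section 2 we describe the finite
quantum group and prove a result on commutators in groups generated by
symplectic families of elements. Section 3 introduces the graphs and the action
on them. In Section 4 we show that this action is the universal one.

\medskip

All $C^*$-algebras are unital. For Hopf $*$-algebras and compact quantum groups
we follow \cite{[KS]}. A compact quantum group is called finite if its algebra
is finite-dimensional, and classical if its algebra is commutative.

\section{The Hopf algebra}

Throughout, $p$ is an odd prime, $\zeta = e^{2\pi i/p}$, and $V$ is a vector
space of dimension $2n \geq 4$ over $\F$ with a non-degenerate alternating form
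$\omega$. The dual of a vector space $L$ is denoted $L^*$.

The Heisenberg group $H$ is the set $V \times \F$ with the product
$$(v,s)(w,t) = (v+w,\ s+t+\tfrac12\,\omega(v,w)).$$
We put $h_v = (v,0)$. These elements generate $H$, and $h_vh_w = h_{v+w}$ when
$\omega(v,w)=0$. Let $\Gamma = GSp(V)$ be the group of those $g \in GL(V)$ for
which $\omega(gv,gw) = \mu(g)\omega(v,w)$ for some scalar $\mu(g)$. It acts on
$H$ by the automorphisms $g \cdot (v,s) = (gv,\mu(g)s)$.

Consider the finite-dimensional $C^*$-algebra
$$A(V) = C(\Gamma) \otimes \mathbb C[H].$$
It has a basis $\delta_g h$ ($g \in \Gamma$, $h \in H$), where $\delta_g$ is
the characteristic function of $\{g\}$. The following structure is the usual
smash coproduct.

\begin{prop}
The algebra $A(V)$ is a Hopf $*$-algebra, with
$$\Delta(\delta_k h) = \sum_{g'g=k} \delta_g h \otimes \delta_{g'}(g\cdot h)
\ ; \quad \varepsilon(\delta_k h) = \delta_{k,1} \ ; \quad
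S(\delta_k h) = \delta_{k^{-1}}(k \cdot h^{-1}).$$
It is neither commutative nor cocommutative.
\end{prop}

\noindent
\textbf{Proof}. Since $\Gamma$ acts by automorphisms, $\Delta$ and
$\varepsilon$ are $*$-homomorphisms. Both iterates of $\Delta$ send
$\delta_k h$ to
$$\sum_{g_3g_2g_1=k} \delta_{g_1}h \otimes \delta_{g_2}(g_1\cdot h) \otimes
\delta_{g_3}(g_2g_1\cdot h).$$
The counit identities are clear. Applying $m \circ (S \otimes {\rm id})$ or
$m \circ ({\rm id} \otimes S)$ to $\Delta(\delta_k h)$ leaves only the terms
with $g' = g^{-1}$, and gives $\delta_{k,1}1$. The last assertion holds because
$H$ and $\Gamma$ are non-abelian. $\square$

\medskip

The next result is what will make the quantum automorphism groups finite. It
says that relations imposed on orthogonal pairs of vectors already determine
the commutators of all pairs.

\begin{theo}
Let $K$ be a vector space over $\F$. Let $G$ be a group generated by elements
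$X_v(k)$, $v \in V$, $k \in K$, such that
\begin{equation}\label{add}
X_v(k+l) = X_v(k)X_v(l),
\end{equation}
and such that, whenever $\omega(v,w)=0$,
\begin{equation}\label{orth}
X_v(k)X_w(l) = X_w(l)X_v(k) \quad ; \quad X_v(k)X_w(k) = X_{v+w}(k).
\end{equation}
Then there is a symmetric bimultiplicative map $C$ from $K \times K$ to the
centre of $G$ such that, for all $v,w \in V$ and $k,l \in K$,
\begin{align}
X_v(k)X_w(l) & = C(k,l)^{\omega(v,w)}\, X_w(l)X_v(k), \label{comm}\\
X_v(k)X_w(k) & = C(k,k)^{\omega(v,w)/2}\, X_{v+w}(k). \label{prod}
\end{align}
(The values of $C$ have order dividing $p$, and the exponents are taken in
$\F$.)
\end{theo}

\noindent
\textbf{Proof}. By (\ref{orth}) we have $X_0(k)=1$ and
$X_{\lambda v}(k) = X_v(k)^\lambda$, and hence $X_v(k)^p=1$. Write $V$ as an
orthogonal sum $V_1 \oplus \cdots \oplus V_n$ of non-degenerate planes, and let
$G_i$ be the subgroup generated by the $X_v(k)$ with $v \in V_i$. These
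subgroups commute with each other. They generate $G$, because
\begin{equation}\label{split}
X_{v_1 + \cdots + v_n}(k) = X_{v_1}(k) \cdots X_{v_n}(k), \qquad v_i \in V_i.
\end{equation}
Hence $G_i \cap G_j$ is central for $i \neq j$.

Fix $k,l \in K$ and put
$$c(v,w) = X_v(k)X_w(l)X_v(k)^{-1}X_w(l)^{-1} \quad ; \quad
d(v,w) = X_v(k)X_w(k)X_{v+w}(k)^{-1}.$$
Let $v,w \in V_i$ and $v',w' \in V_j$, with $i \neq j$ and
$\omega(v,w) + \omega(v',w')=0$. Then $v+v'$ is orthogonal to $w+w'$, so that
(\ref{orth}) and (\ref{split}) give
\begin{equation}\label{cancel}
c(v,w)\,c(v',w') = 1 \quad ; \quad d(v,w)\,d(v',w') = 1.
\end{equation}
Since $n \geq 2$, every pair $v,w \in V_i$ has such a partner $v',w'$.
Therefore $c(v,w)$ and $d(v,w)$ are central, and depend only on $i$ and on
$\lambda = \omega(v,w)$. We denote them by $c_i(\lambda)$ and $d_i(\lambda)$.

A central commutator is multiplicative in each variable. Thus
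$c_i(\lambda) = c_i(1)^\lambda$, and then (\ref{cancel}) shows that $c_i(1)$
does not depend on $i$. Let $C(k,l)$ be its value. Relation (\ref{comm})
follows from (\ref{split}). The map $C$ is bimultiplicative by (\ref{add}), and
exchanging $(v,k)$ with $(w,l)$ in (\ref{comm}) shows that it is symmetric.

Now put $x_v = X_v(k)$ and $z = C(k,k)$. Let $v,w \in V_i$ with
$\omega(v,w)=\lambda$, so that $x_vx_w = d_i(\lambda)x_{v+w}$. Taking inverses
gives $d_i(-\lambda) = d_i(\lambda)^{-1}$, while $x_vx_w = z^\lambda x_wx_v$
gives $d_i(\lambda) = z^\lambda d_i(-\lambda)$. Hence
$d_i(\lambda)^2 = z^\lambda$. As $p$ is odd, we have
$$(x_vx_w)^p = x_v^p\, x_w^p\, z^{-\lambda p(p-1)/2} = 1,$$
and so $d_i(\lambda)^p=1$. Thus $d_i(\lambda) = z^{\lambda/2}$. This proves
(\ref{prod}) for $v,w \in V_i$, and the general case follows from
(\ref{split}). $\square$

\begin{rem}
When $\dim K=1$, the theorem says that $H$ is the colimit of the totally
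isotropic subspaces of $V$. This case, and the use of two orthogonal hyperbolic
pairs, are closely related to Okay's computation of the colimit of the abelian
subgroups of an extraspecial group \cite{[Ok]}. We shall need the theorem with
$\dim K = 2n+1$.
\end{rem}

\section{The graphs and the action}

A square matrix over a $C^*$-algebra is called a magic unitary if its entries
are projections and each row and each column sums to $1$. Two distinct entries
in the same row or column are then orthogonal, and the matrix is unitary.

Let $\G$ be a finite simple graph. Following \cite{[Ba]}, $A_{aut}(\G)$ is the
universal $C^*$-algebra generated by the entries of a magic unitary
$u = (u_{xx'})$, indexed by the vertices, which commutes with the adjacency
matrix. It is a compact quantum group for
$\Delta(u_{xx''}) = \sum_{x'} u_{xx'} \otimes u_{x'x''}$, and its characters
are the automorphisms of $\G$. The version of \cite{[Bi]}, which we denote
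$A_{aut}^{e}(\G)$, is the quotient by the relations
$u_{xx'}u_{yy'} = u_{yy'}u_{xx'}$ for all edges $(x,y)$ and $(x',y')$.

We shall use two known facts. The first is standard \cite{[Ba],[LMR]}. The
second is the argument used by Schmidt \cite{[Sc2]} for graphs of girth at
least five.

\begin{lemm}
Let $Y$ and $Z$ be magic unitaries over the same $C^*$-algebra, indexed by
finite sets $I$ and $J$, and let $T$ be a scalar $I \times J$ matrix.

\noindent
1) One has $YT=TZ$ if and only if $Y_{ii'}Z_{jj'}=0$ whenever
$T_{ij} \neq T_{i'j'}$. In this case one also has $ZT^t = T^tY$.

\noindent
2) Assume that $YT=TZ$, that $T$ has entries $0$ and $1$, and that two distinct
rows of $T$ have at most one entry $1$ in common. If $T_{ij}=1$, then $Y_{ii'}$
commutes with $Z_{jj'}$ for all $i',j'$.
\end{lemm}

\noindent
\textbf{Proof}. 1) We have
$$(YT-TZ)_{ij'} = \sum_{i',j} (T_{i'j'} - T_{ij})\, Y_{ii'}Z_{jj'}.$$
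Multiplying by $Y_{ii'}$ on the left and by $Z_{jj'}$ on the right isolates one
term, and the equivalence follows. The last assertion is obtained by taking
adjoints in the vanishing condition.

2) Let $i' \neq i''$. By 1), the product $Y_{ii'}Z_{jj'}Y_{ii''}$ vanishes
unless $T_{i'j'} = T_{i''j'}=1$, which happens for at most one $j'$. The sum of
these products over $j'$ is $Y_{ii'}Y_{ii''}=0$, so they all vanish. Hence
$Y_{ii'}Z_{jj'} = Y_{ii'}Z_{jj'}Y_{ii'}$, which is self-adjoint. $\square$

\medskip

From now on a \emph{point} is a one-dimensional subspace of $V$, and a
\emph{plane} is a totally isotropic two-dimensional subspace. The point spanned
by $v \neq 0$ is denoted $[v]$. Each plane contains $p+1$ points, and each
point lies in
$$r = \frac{p^{2n-2}-1}{p-1}$$
planes. Any two orthogonal vectors lie in a common plane. We put
$$\Omega = \{ (L,\chi) \ | \ L \mbox{ a plane},\ \chi \in L^* \},$$
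and we say that $(L,\chi)$ lies over $L$.

\begin{defi}
The graph $\G(V)$ has vertex set $\Omega$. Two vertices $(L,\chi)$ and
$(M,\psi)$ are adjacent if $L \cap M$ is a point on which $\chi$ and $\psi$
agree. For $n \geq 3$, the graph $\G'(V)$ is obtained from $\G(V)$ by keeping
only those edges for which $L \perp M$.
\end{defi}

\begin{prop}
The graphs $\G(V)$ and $\G'(V)$ are connected and vertex-transitive. The graph
$\G(V)$ is arc-transitive if $n=2$, and the graph $\G'(V)$ is arc-transitive
for every $n \geq 3$.
\end{prop}

\noindent
\textbf{Proof}. For $g \in \Gamma$ and $c \in V^*$, the map
\begin{equation}\label{classical}
(L,\chi) \longmapsto (gL,\ (\chi + c_{|L}) \circ g^{-1})
\end{equation}
is an automorphism of both graphs. By Witt's theorem $\Gamma$ is transitive on
planes, and so these maps are transitive on $\Omega$.

Let $((L,\chi),(M,\psi))$ be an arc. The forms $\chi$ and $\psi$ have a common
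extension to $V$, so the arc can be moved to $((L,0),(M,0))$. Choose bases
$(v,w)$ of $L$ and $(v,w')$ of $M$. For $\G'(V)$ we have $\omega(w,w')=0$. For
$n=2$ we have $\omega(w,w') \neq 0$, and we may assume that it equals $1$. In
both cases Witt's theorem gives arc-transitivity.

Let $L$ and $M$ be planes. A point $P \subset L$ is orthogonal to some point of
$M$, so some plane meets both $L$ and $M$ non-trivially. If $L \cap M$ is a
point, every vertex over $L$ has a neighbour in $\G(V)$ over $M$. Two distinct
vertices $(L,\chi)$ and $(L,\psi)$ have a common neighbour over any other plane
containing $\ker(\chi-\psi)$. Hence $\G(V)$ is connected. Finally, let
$n \geq 3$ and consider an edge of $\G(V)$ which is not in $\G'(V)$, with
planes $L$ and $M$. Its two ends have a common neighbour in $\G'(V)$ over any
plane $N$ with $L \cap M \subset N \subset (L+M)^\perp$. So $\G'(V)$ is
connected as well. $\square$

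\medskip

We now construct the action. For a plane $L$ and $c \in L^*$, put
$$e_{L,c} = p^{-2} \sum_{v \in L} \zeta^{-c(v)} h_v \in \mathbb C[H].$$
Since $v \mapsto h_v$ is a homomorphism on $L$, these elements are projections,
with $\sum_c e_{L,c}=1$ and $h_v e_{L,c} = e_{L,c}h_v = \zeta^{c(v)}e_{L,c}$
for $v \in L$. For $x = (L,\chi)$ and $x'=(L',\chi')$, put
$$U_{xx'} = \sum_{g \in \Gamma,\ gL=L'} \delta_g\,
e_{L,\ \chi' \circ g - \chi} \in A(V).$$
For $v \in V \setminus \{0\}$, we also define a function $\tau_v$ on $\Omega$
by
$$\tau_v(L,\chi) = \zeta^{\chi(v)} \ \mbox{ if } v \in L \quad ; \quad
\tau_v(L,\chi) = 0 \ \mbox{ otherwise}.$$

\begin{prop}
Let $\G$ be $\G(V)$ or $\G'(V)$. There is a surjective morphism of compact
quantum groups
$$\Phi : A_{aut}(\G) \longrightarrow A(V), \qquad u_{xx'} \longmapsto U_{xx'}.$$
If $\G = \G'(V)$, then $\Phi$ factors through $A_{aut}^e(\G)$.
\end{prop}

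\noindent
\textbf{Proof}. The $U_{xx'}$ are projections. In a given row or column of $U$,
the coefficients of a fixed $\delta_g$ run through the $e_{L,c}$ for a single
plane $L$. Hence $U$ is a magic unitary.

Let $x=(L,\chi)$, $y = (M,\psi)$, $x'=(L',\chi')$ and $y'=(M',\psi')$, and
assume that $U_{xx'}U_{yy'} \neq 0$. Then there is $g \in \Gamma$ with $gL=L'$
and $gM=M'$ such that $e_{L,c}\,e_{M,c'} \neq 0$, where $c = \chi' \circ g-\chi$
and $c' = \psi' \circ g - \psi$. Inserting $h_v$ between these two projections,
for $v \in L \cap M$, shows that $c$ and $c'$ agree on $L \cap M$. So $\chi$
and $\psi$ agree on $L \cap M$ if and only if $\chi'$ and $\psi'$ agree on
$L' \cap M'$. Since $g$ preserves orthogonality, $(x,y)$ is an edge of $\G$ if
and only if $(x',y')$ is. By Lemma 3.1, $U$ commutes with the adjacency matrix,
and $\Phi$ is a well-defined $*$-homomorphism. If $L \perp M$, the entries in
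the rows $x$ and $y$ commute, which proves the last assertion.

For $v \in L$ we have
$h_v \otimes h_{gv} = \sum_{c_1,c_2} \zeta^{c_1(v) + c_2(gv)}
e_{L,c_1} \otimes e_{gL,c_2}$. Therefore
$$\Delta(\delta_k e_{L,c}) = \sum_{g'g=k} \ \sum_{c_1 + c_2 \circ g = c}
\delta_g e_{L,c_1} \otimes \delta_{g'} e_{gL,c_2}.$$
Taking $c = \chi'' \circ k - \chi$ and writing $c_1 = \chi' \circ g - \chi$,
$c_2 = \chi'' \circ g' - \chi'$, we obtain
$\Delta(U_{xx''}) = \sum_{x'} U_{xx'} \otimes U_{x'x''}$.

For non-zero $v,v' \in V$, put $W_{vv'} = \sum_{gv=v'} \delta_g h_v$. The
definition of $U$ gives, for $x=(L,\chi)$,
\begin{equation}\label{W}
\sum_{x'} U_{xx'}\,\tau_{v'}(x') =
\sum_{v \in L \setminus \{0\}} \zeta^{\chi(v)}\, W_{vv'}.
\end{equation}
By Fourier inversion in $\chi$, the $W_{vv'}$ belong to the image of $\Phi$.
The elements $W_{vv'}W_{vv'}^* = \sum_{gv=v'} \delta_g$ generate $C(\Gamma)$,
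and $\sum_{v'} W_{vv'} = h_v$. Hence $\Phi$ is surjective. $\square$

\section{Computation of the quantum automorphism group}

Here is the main result of the paper.

\begin{theo}
Let $p$ be an odd prime and let $V$ be a symplectic space of dimension
$2n \geq 4$ over $\F$. Then $\Phi$ is an isomorphism of compact quantum groups
$$A_{aut}(\G(V)) \cong A(V).$$
If $n \geq 3$, it also gives isomorphisms
$$A_{aut}(\G'(V)) \cong A_{aut}^e(\G'(V)) \cong A(V).$$
\end{theo}

Before proving the theorem, we record what it gives for the question of the
introduction, using Propositions 2.1 and 3.3.

\begin{coro}
For each of the two definitions of the quantum automorphism group, there are
infinitely many connected arc-transitive graphs whose quantum automorphism
group is finite, noncommutative and noncocommutative. $\square$
\end{coro}

The characters of $A(V)$ are the automorphisms (\ref{classical}). So the
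automorphism group of our graphs is $V^* \rtimes \Gamma$, and the order of the
quantum automorphism group is exactly $p$ times its order. The other
irreducible representations of the algebra $A(V)$ have dimension $p^n$. For
$p=3$ and $n=2$, the graph $\G(V)$ has $360$ vertices and valency $36$, and its
quantum automorphism group has order $3^5\,|GSp_4(3)| = 25\,194\,240$.

\begin{rem}
No example can be a group dual. Indeed, suppose that $\G$ is vertex-transitive
and that $A_{aut}(\G) = C^*(\Lambda)$ as a compact quantum group. The action is
a $\Lambda$-grading of the algebra of functions on the vertices, whose neutral
component is $\mathbb C 1$. If $f \neq 0$ is homogeneous, then $f^*f$ is a
non-zero constant, so $f$ is invertible. The degrees which occur therefore
commute with each other. They generate $\Lambda$, so $\Lambda$ is abelian.
\end{rem}

We turn to the proof. In the rest of the section $A$ denotes $A_{aut}(\G)$,
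where $\G$ is $\G(V)$ or $\G'(V)$, and $u$ is its fundamental magic unitary.
Let $\mathsf a$ be the adjacency matrix of $\G(V)$. Let $\mathsf j$ be the
matrix whose $(x,y)$ entry is $1$ if $x$ and $y$ lie over the same plane, and
$0$ otherwise.

\begin{lemm}
The matrix $u$ commutes with $\mathsf a$ and with $\mathsf j$.
\end{lemm}

\noindent
\textbf{Proof}. By Lemma 3.1, if $u$ commutes with the adjacency matrix of a
graph, then it commutes with the matrix of the relation ``distinct,
non-adjacent, and having exactly $\nu$ common neighbours'', for every $\nu$.
So it is enough to count common neighbours. Let $x=(L,\chi)$ and $y=(M,\psi)$
be distinct and non-adjacent. For a common neighbour $(N,\theta)$, put
$P = N \cap L$ and $R = N \cap M$. If $P=R$, then $\chi$ and $\psi$ agree on
$P$, and for a given $N$ there are $p$ choices of $\theta$. If $P \neq R$, then
$P \not\subset M$, $R \not\subset L$ and $N=P+R$, and $\theta$ is determined.

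We begin with $\G'(V)$, where $N$ must be orthogonal to $L$ and $M$. Put
$m = (p^{2n-4}-1)/(p-1)$, so that $m \geq p+1$.

\smallskip

\noindent
$\bullet$ If $L=M$, then $P=R=\ker(\chi-\psi)$. There are $pm$ choices of $N$,
and hence $p^2m$ common neighbours.

\noindent
$\bullet$ If $L \cap M$ is a point and $L \not\perp M$, then
$L \cap M^\perp = L \cap M$, which forces $P=R=L \cap M$. There are $m$ choices
of $N$. So there are $pm$ common neighbours if $\chi$ and $\psi$ agree on
$L \cap M$, and none otherwise.

\noindent
$\bullet$ If $L \cap M$ is a point and $L \perp M$, then $\chi$ and $\psi$
disagree on $L \cap M$. Hence $P \neq R$, and there are $p^2$ common
neighbours.

\noindent
$\bullet$ If $L \cap M = 0$, then $P \subset L \cap M^\perp$ and
$R \subset M \cap L^\perp$, and there are $0$, $1$ or $(p+1)^2$ common
neighbours.

\smallskip

\noindent
The value $pm$ differs from all the others. It occurs exactly for the edges of
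$\G(V)$ which are not edges of $\G'(V)$. Thus $u$ commutes with $\mathsf a$ in
both cases.

Now we count in $\G(V)$. If $L=M$, then $P=R=\ker(\chi-\psi)$, and there are
$p(r-1)$ common neighbours. If $L \neq M$, then $P \neq R$ because $x$ and $y$
are not adjacent, and there are at most $(p+1)^2$ common neighbours. This is
less than $p(r-1)$ when $n \geq 3$. When $n=2$, a point $P \not\subset M$ is
orthogonal to exactly one point of $M$, so there are at most $p+1$ common
neighbours, which is again less than $p(r-1)=p^2$. Hence $u$ commutes with
$\mathsf j$. $\square$

\medskip

As for the components of a disjoint union in \cite[Lemma 4.4]{[Bi2]}, the
relation $u\mathsf j = \mathsf j u$ provides an induced magic unitary. Indeed,
for $x$ over $L$ and $x'$ over $L'$ it reads
$$\sum_{y' \ {\rm over} \ L'} u_{xy'} = \sum_{y \ {\rm over} \ L} u_{yx'}.$$
This element is therefore a projection $\ell_{LL'}$ which depends only on $L$
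and $L'$, and $\ell = (\ell_{LL'})$ is a magic unitary indexed by the planes.
The next lemma gives actions on vectors and on points.

\begin{lemm}
There is a unitary matrix $w=(w_{vv'})$ over $A$, indexed by
$V \setminus \{0\}$, such that for all $x = (L,\chi)$ and $v' \neq 0$,
\begin{equation}\label{w}
\sum_{x'} u_{xx'}\,\tau_{v'}(x') =
\sum_{v \in L \setminus \{0\}} \zeta^{\chi(v)}\, w_{vv'}.
\end{equation}
There is a magic unitary $q=(q_{PP'})$ over $A$, indexed by the points, such
that
\begin{equation}\label{q}
w_{vv'} = q_{[v][v']}\,w_{vv'}\,q_{[v][v']} \quad ; \quad
\sum_{L' \supset P'} \ell_{LL'} = \sum_{P \subset L} q_{PP'}.
\end{equation}
\end{lemm}

\noindent
\textbf{Proof}. For a plane $L$ and $v \in L$, let $f_{L,v}$ be the function on
$\Omega$ which equals $\zeta^{\chi(v)}$ at $(L,\chi)$ and vanishes over the
other planes. These functions form an orthogonal basis of $\ell^2(\Omega)$, and
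each has norm $p$. The matrix $p^{-2}\mathsf j$ is the projection onto the span
of the $f_{L,0}$. For $v \neq 0$ we have $\tau_v = \sum_{L \ni v} f_{L,v}$, and
summing over the neighbours of a vertex gives
$$\mathsf a f_{L,v} = p \sum_{M \ni v,\ M \neq L} f_{M,v}.$$
Thus, on the span of the $f_{L,v}$ with $v \neq 0$ fixed, $\mathsf a$ has the
simple eigenvalue $p(r-1)$, with eigenvector $\tau_v$, and otherwise only the
eigenvalue $-p$. So the projection $E$ onto the span of the $\tau_v$ is a
spectral projection of $\mathsf a(1-p^{-2}\mathsf j)$, and it commutes with
$u$. The $\tau_v$ are orthogonal and have the same norm. Hence the restriction
of $u$ to their span is a unitary matrix $w$, with
$u(\tau_{v'} \otimes 1) = \sum_v \tau_v \otimes w_{vv'}$. This is (\ref{w}).
Taking adjoints in (\ref{w}) shows that $w_{vv'}^* = w_{-v,-v'}$.

Consider the $*$-homomorphism $\rho(T) = u(T \otimes 1)u^*$ from
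$B(\ell^2(\Omega))$ to $B(\ell^2(\Omega)) \otimes A$. Since $u$ is magic, we
have $({\rm Tr} \otimes {\rm id})\rho(T) = {\rm Tr}(T)1$. Let $I_L$ be the
operator of multiplication by the characteristic function of the set of
vertices over $L$. Then
$$\rho(I_{L'}) = \sum_L I_L \otimes \ell_{LL'} \quad ; \quad
\rho(E) = E \otimes 1.$$
Let $E_P$ be the projection onto the span of the $\tau_v$ with
$v \in P \setminus \{0\}$, and put $D_L = r\,EI_LE$. One has
\begin{equation}\label{D}
D_L = \sum_{P \subset L} E_P \quad ; \quad
\rho(D_{L'}) = \sum_L D_L \otimes \ell_{LL'}.
\end{equation}
If $L$ and $M$ are distinct planes containing $P$, then $E_P = D_LD_M$. So the
algebra $\mathcal D$ generated by the $D_L$ is the linear span of the $E_P$,
and $\rho(\mathcal D) \subset \mathcal D \otimes A$. We may therefore write
$$\rho(E_{P'}) = \sum_P E_P \otimes q_{PP'},$$
where the $q_{PP'}$ are projections. The rows of $q$ sum to $1$ because
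$\rho(E) = E \otimes 1$. Its columns sum to $1$ because $\rho$ preserves the
trace and all the $E_P$ have the same rank.

Comparing the coefficients of $E_P$ in (\ref{D}) gives
$\sum_{P' \subset L'} q_{PP'} = \sum_{L \supset P} \ell_{LL'}$. In other words
$qT = T\ell$, where $T$ is the incidence matrix of points and planes. The
second relation in (\ref{q}) is the transposed relation provided by Lemma 3.1.
Finally, apply the identity
$u(E_{P'} \otimes 1) = \sum_P (E_P \otimes q_{PP'})u$ to $\tau_{v'} \otimes 1$,
with $P'=[v']$. We get $w_{vv'} = q_{[v][v']}w_{vv'}$. The relation
$w_{vv'} = w_{vv'}q_{[v][v']}$ follows by taking adjoints. $\square$

\medskip

A \emph{block} is a pair $B=(P,t)$, where $P$ is a point and $t \in P^*$. We
write $(L,\chi) \in B$ if $P \subset L$ and $\chi_{|P}=t$. Two distinct
vertices belong to at most one common block. For blocks $B=(P,t)$ and
$B'=(P',t')$, put
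$$b_{BB'} = \frac1p \Big( q_{PP'} +
\sum_{v \in P \setminus \{0\}} \ \sum_{v' \in P' \setminus \{0\}}
\zeta^{t(v)-t'(v')}\, w_{vv'} \Big).$$

\begin{lemm}
The matrix $b$ is a magic unitary, with
$\sum_{t'} b_{(P,t)(P',t')} = q_{PP'}$ for every $t$. If $x \in B=(P,t)$, then
for every block $B'=(P',t')$ one has
\begin{equation}\label{b}
b_{BB'} = q_{PP'} \sum_{x' \in B'} u_{xx'}.
\end{equation}
Moreover, if $x \in B$, then $u_{xx'}$ commutes with $b_{BB'}$ for all $x'$ and
$B'$, and their product is zero unless $x' \in B'$.
\end{lemm}

\noindent
\textbf{Proof}. The characteristic function of $B'$ is
$$\frac1p \Big( \sum_{L' \supset P'} f_{L',0} +
\sum_{v' \in P' \setminus \{0\}} \zeta^{-t'(v')}\tau_{v'} \Big).$$
Hence (\ref{w}) and the second relation in (\ref{q}) give, for every vertex
$x=(L,\chi)$,
\begin{equation}\label{inc}
\sum_{x' \in B'} u_{xx'} = \sum_{B \ni x} b_{BB'}.
\end{equation}
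The left-hand side is a projection. By the first relation in (\ref{q}), the
terms on the right lie in the mutually orthogonal corners $q_{PP'}Aq_{PP'}$,
$P \subset L$. So each of them is a projection, and (\ref{b}) holds. Summing
the definition of $b_{BB'}$ over $t$, or over $t'$, gives $q_{PP'}$. Therefore
$b$ is a magic unitary.

Relation (\ref{inc}) says that $uT=Tb$, where $T$ is now the incidence matrix
of vertices and blocks. The last assertion follows from Lemma 3.1. $\square$

\medskip

For a plane $L$, let $A_L$ be the $C^*$-subalgebra of $A$ generated by the
$u_{xx'}$ with $x$ over $L$ and $x'$ arbitrary.

\begin{lemm}
1) The algebra $A$ is generated by the $w_{vv'}$.

\noindent
2) The algebra $A_L$ is commutative and finite-dimensional, and contains the
$w_{vv'}$ with $v \in L \setminus \{0\}$.

\noindent
3) For each character $\eta$ of $A_L$, there are a plane $L'$, a linear
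isomorphism $\gamma : L \to L'$ and a form $c \in L^*$ such that
\begin{equation}\label{char}
\eta(w_{vv'}) = \delta_{v',\gamma v}\, \zeta^{c(v)}, \qquad
v \in L \setminus \{0\}, \ v' \in V \setminus \{0\}.
\end{equation}
\end{lemm}

\noindent
\textbf{Proof}. 1) Since $w$ is unitary, (\ref{q}) gives
\begin{equation}\label{qw}
q_{[v]P'} = \sum_{v' \in P' \setminus \{0\}} w_{vv'}w_{vv'}^*.
\end{equation}
So the $w_{vv'}$ generate the entries of $q$ and of $b$. Let $B_1$ and $B_2$ be
distinct blocks containing a vertex $x$. We claim that
\begin{equation}\label{ub}
u_{xx'} = \sum b_{B_1B_1'}\, b_{B_2B_2'},
\end{equation}
where the sum is over the ordered pairs of distinct blocks $B_1',B_2'$
containing $x'$. For such a pair, $x'$ is the only vertex lying in both blocks.
Inserting $1 = \sum_{x''} u_{xx''}$ and using Lemma 4.6, we get
$b_{B_1B_1'}b_{B_2B_2'} = u_{xx'}b_{B_1B_1'}b_{B_2B_2'}$. For any other pair
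$(B_1',B_2')$ the right-hand side of this equality is zero. Indeed, either one
of the two blocks does not contain $x'$, or $B_1'=B_2'$ and the two entries of
$b$ are in the same column. Summing over all pairs gives (\ref{ub}), and hence
1).

2) Fourier inversion in (\ref{w}) shows that $w_{vv'} \in A_L$ for
$v \in L \setminus \{0\}$. By (\ref{qw}), the elements $q_{PP'}$ and
$b_{(P,t)B'}$ with $P \subset L$ belong to $A_L$. By (\ref{ub}), the latter
generate $A_L$.

Let $P \subset L$ and $x=(L,\chi)$. Writing
$q_{PP'} = \sum_{t'} b_{(P,t)(P',t')}$ with $t = \chi_{|P}$, we see from Lemma
4.6 that $q_{PP'}$ commutes with $u_{xx'}$. So $q_{PP'}$ is central in $A_L$.

Now let $B=(P,t)$ and $B_1=(P_1,t_1)$, where $P$ and $P_1$ are distinct points
of $L$. Some vertex over $L$ belongs to both blocks. Applying (\ref{b}) to this
vertex, we see that the entries in row $B$ of $b$ commute with those in row
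$B_1$. For an arbitrary vertex $x$ over $L$, we may use (\ref{ub}) with two
blocks whose points are different from $P$, because $L$ has at least three
points. It follows that $b_{BB'}$ commutes with $u_{xx'}$. Thus $A_L$ is
generated by finitely many central projections, which proves 2).

3) For $x$ over $L$, let $\varphi(x)$ be the unique vertex with
$\eta(u_{x\varphi(x)})=1$. All the $\varphi(x)$ lie over the unique plane $L'$
with $\eta(\ell_{LL'})=1$, and $\varphi$ is injective because $u$ is magic. So
we may view $\varphi$ as a bijection from $L^*$ to $L'^*$.

The affine lines of $L^*$ are the sets $\{\chi \ | \ \chi_{|P} = t\}$ attached
to the blocks $B=(P,t)$ with $P \subset L$. For such a block, let $B'$ be the
block with $\eta(b_{BB'})=1$. By Lemma 4.6, $x \in B$ implies
$\varphi(x) \in B'$. Hence $\varphi$ maps affine lines onto affine lines. By
the fundamental theorem of affine geometry \cite[Theorem 2.6.3]{[Be]}, a
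bijection between affine planes over a field with at least three elements which
preserves lines is semi-affine. As $\F$ is a prime field, $\varphi$ is affine.
So $\varphi(\chi) = (\chi+c) \circ \gamma^{-1}$ for some linear isomorphism
$\gamma : L \to L'$ and some $c \in L^*$.

Applying $\eta$ to (\ref{w}), we obtain
$$\sum_{v \in L \setminus \{0\}} \zeta^{\chi(v)}\eta(w_{vv'}) =
\tau_{v'}(L',\ (\chi+c) \circ \gamma^{-1})$$
for every $\chi \in L^*$. This gives (\ref{char}). $\square$

\subsection*{Proof of Theorem 4.1}

By Proposition 3.4 it is enough to show that $\Phi : A \to A(V)$ is injective,
and for this it is enough to show that every irreducible representation of $A$
factors through $\Phi$. Comparing (\ref{W}) with (\ref{w}), we note that
$\Phi(w_{vv'}) = W_{vv'}$.

Let $K = V^* \oplus \F$. For $v \neq 0$ and $(f,s) \in K$, put
$$X_v(f,s) = \sum_{v' \neq 0} \zeta^{f(v')}\,(w_{vv'})^{\tilde s},$$
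where $\tilde s \in \{1, \ldots ,p\}$ represents $s$, and put $X_0(f,s)=1$. If
$v$ lies in a plane $L$, then $X_v(f,s) \in A_L$, and for a character $\eta$ as
in Lemma 4.7 we have
\begin{equation}\label{X}
\eta(X_v(f,s)) = \zeta^{f(\gamma v) + s\,c(v)}.
\end{equation}
The algebra $A_L$ is commutative, and any two orthogonal vectors lie in a
common plane. Hence the $X_v(k)$ are unitaries satisfying (\ref{add}) and
(\ref{orth}). They generate $A$, since
\begin{equation}\label{wX}
w_{vv'} = p^{-2n} \sum_{f \in V^*} \zeta^{-f(v')}\, X_v(f,1).
\end{equation}
Theorem 2.2 therefore provides central unitaries $C(k,l) \in A$ for which
(\ref{comm}) and (\ref{prod}) hold.

Let $\pi$ be an irreducible representation of $A$. Then
$\pi(C(k,l)) = \zeta^{\beta(k,l)}1$, where $\beta$ is a symmetric bilinear form
on $K$. We claim that
\begin{equation}\label{beta}
\beta((f,0),k) = 0 \qquad (f \in V^*,\ k \in K).
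\end{equation}
Fix $k$, and define $a \in V$ by $f(a) = \beta((f,0),k)$ for all $f \in V^*$.
Let $v' \neq 0$. Since $w$ is unitary, there is $v \neq 0$ with
$\pi(w_{vv'}) \neq 0$. Choose a plane $L$ with basis $(v,v_1)$. By Lemma 4.7,
$\pi(A_L)$ has a joint eigenvector $\xi$ whose associated map $\gamma$
satisfies $\gamma v = v'$. Choose $y \in V$ with $\omega(v,y)=0$ and
$\omega(v_1,y)=1$, and put $\xi' = \pi(X_y(k))\xi$. By (\ref{comm}) and
(\ref{X}),
$$\pi(X_e(f,0))\,\xi' = \zeta^{f(\gamma e + \omega(e,y)a)}\,\xi'
\qquad (e \in L,\ f \in V^*).$$
The joint eigenspace of these operators which contains $\xi'$ is invariant
under the commutative algebra $\pi(A_L)$, so it contains a joint eigenvector of
$\pi(A_L)$. By Lemma 4.7 again, the linear map
$e \mapsto \gamma e + \omega(e,y)a$ sends $L$ onto a totally isotropic plane.
Therefore
$$0 = \omega(\gamma v,\ \gamma v_1 + a) = \omega(v',a).$$
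Since $v'$ was arbitrary, $a=0$. This proves (\ref{beta}).

It follows from (\ref{beta}) and (\ref{comm}) that the operators
$\pi(X_v(f,0))$ are scalars. By (\ref{add}) there is a map $g : V \to V$ such
that
$$\pi(X_v(f,0)) = \zeta^{f(gv)}1,$$
and $g$ is linear by (\ref{prod}) and (\ref{beta}). By (\ref{X}), $g$ maps each
plane isomorphically onto a plane. So $g$ is invertible and sends orthogonal
pairs to orthogonal pairs. Define $\Theta \in {\rm End}(V)$ by
$\omega(gv,gv_1) = \omega(\Theta v,v_1)$. For every $v$, the vector $\Theta v$
is orthogonal to $v^\perp$, and so is a multiple of $v$. Hence $\Theta$ is a
scalar, and $g \in \Gamma$.

Finally, put $k_0 = (0,1) \in K$. By (\ref{prod}), the formula
$$\sigma(v,s) = \pi\big(C(k_0,k_0)^s\,X_v(k_0)\big)$$
defines a unitary representation of $H$. We have
$\pi(X_v(f,1)) = \zeta^{f(gv)}\sigma(h_v)$, and so (\ref{wX}) gives
$$\pi(w_{vv'}) = \delta_{v',gv}\,\sigma(h_v) =
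({\rm ev}_g \otimes \sigma)(W_{vv'}).$$
Since the $w_{vv'}$ generate $A$, we conclude that
$\pi = ({\rm ev}_g \otimes \sigma) \circ \Phi$. Thus $\Phi$ is an isomorphism
for both graphs. For $\G'(V)$ it factors through the quotient
$A_{aut}^e(\G'(V))$, which is therefore isomorphic with $A(V)$ as well.
$\square$

\end{document}
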